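\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\N}[1]{[\![#1]\!]}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\title{Large Steps and Low-Rank Iterates in Singular Value Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The singular value thresholding (SVT) algorithm of Cai, Cand\`es and Shen
is known to converge for step sizes below $2$. In practice it is run with
steps of order $1/p$, where $p$ is the fraction of observed entries, and it
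is cheap because its iterates have low rank. This paper justifies both
features for the unmodified algorithm, with one sample used throughout.

For an incoherent matrix of dimension $n$ and rank $r$, we prove linear
convergence for steps up to $(2-\gamma)/p$, for any fixed $\gamma>0$ and
arbitrarily large thresholds. The constant $2$ is the limit of local
stability. For a bounded condition number, $O(nr\log^7 n)$ entries suffice
and every iterate has rank at most $2r$. For an arbitrary condition number,
$O(nr^8\log n)$ entries suffice, every iterate has rank at most $r$, and
with a constant step the rank never decreases.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Suppose that a matrix $M\in\R^{n_1\times n_2}$ of rank $r$ is observed on a
set $\Omega$ of entries. Let $\PO$ set the other entries to zero, and let
$\cD_\tau$ replace each singular value $\sigma$ of a matrix by
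$(\sigma-\tau)_+$. The SVT algorithm \cite{CCS} starts from $Y^0=0$ and
computes
\begin{equation}\label{svt}
X^k=\cD_\tau(Y^{k-1}),\qquad Y^k=Y^{k-1}+\delta_k\PO(M-X^k).
\end{equation}
Theorem 4.2 of \cite{CCS} states that if
$0<\inf\delta_k\le\sup\delta_k<2$, then $X^k$ converges to the minimizer of
$\tau\|X\|_*+\frac12\|X\|_F^2$ among the matrices that agree with $M$ on
$\Omega$.

That theorem does not cover the way the algorithm is used. The experiments
in \cite{CCS} take $\delta_k=1.2/p$, which is about $300$ in the largest of
them. The heuristic behind this choice assumes that
\begin{equation}\label{rip}
\|\PO(X^k-M)\|_F^2\approx p\,\|X^k-M\|_F^2 ,
\end{equation}
and its authors point out that concentration inequalities do not apply,
because $X^k$ depends on $\Omega$. They also observe that the rank of $X^k$
is small and nondecreasing, and they pose its smallness as an open problem.
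A recent analysis of SVT \cite{BBPP} still assumes $\delta_k<2$ and records
that the low-rank property has no proof.

\subsection{Outline of the results}

Let $M=U\diag(\sigma_1,\dots,\sigma_r)V^*$ with
$\sigma_1\ge\dots\ge\sigma_r>0$. Put $\kappa=\sigma_1/\sigma_r$ and
$n=n_1+n_2$. We assume that every row of $U$ and of $V$ has squared norm at
most
\[
\nu=\mu r/n .
\]
Necessarily $\mu\ge2$; for square matrices, $\mu$ is twice the usual
coherence. Each entry belongs to $\Omega$ independently with probability
$p$.\footnote{The results also hold for a uniformly random set of
$m=pn_1n_2$ entries, with failure probability $n^{-8}$ in place of
$n^{-10}$, because $|\Omega|=m$ has probability at least $n^{-2}$.}
We fix $\gamma\in(0,1]$ and consider step sizes with
\begin{equation}\label{steps}
0<\delta_k\le\frac{2-\gamma}{p},\qquad
t_k:=p(\delta_1+\dots+\delta_k)\to\infty .
\end{equation}
Our aim is the estimate
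\begin{equation}\label{rate}
\|X^{k+1}-M\|_F^2\le 3\tau\|M\|_*
\exp\Big(-\frac{\gamma\sigma_r t_k}{12\tau}\Big),\qquad k\ge0 .
\end{equation}
We prove it, together with \eqref{rip}, with high probability in two
regimes.
\begin{enumerate}
\item \emph{Samples linear in the rank.} If
$np\ge C\kappa^2\mu r\log^7n$ and $\tau\ge4\|M\|_F$, then \eqref{rate}
holds and every iterate has rank at most $2r$. Theorem \ref{thm:A} is more
general: it reaches $\tau\ge4\sigma_1$, and rank at most $(1+\alpha)r$,
with more samples.
\item \emph{Arbitrary condition number.} If $np\ge C\mu^2r^8\log n$ and
$\tau\ge\sigma_1$, then \eqref{rate} holds and every iterate has rank at
most $r$ (Theorem \ref{thm:B}). With a constant step, the rank is
nondecreasing (Theorem \ref{thm:mono}).
\end{enumerate}
No method succeeds for all incoherent matrices unless $np$ is at least of
order $\mu r\log n$ \cite{CT}. The first result is therefore optimal up to
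logarithms when $\kappa$ is bounded, and the second is optimal up to a
constant when $\mu r$ is bounded. Neither sample size grows with $\tau$.

The larger steps give a provable gain. With $\delta_k=1.2/p$, the estimate
\eqref{rate} requires about $\tau/\sigma_r$ iterations, up to a logarithm.
With $\delta_k<2$, Theorem \ref{thm:B} shows that the error is still at
least $\sigma_r$ after $\tau/(4p\sigma_r)$ iterations. In the other
direction, steps above $2/p$ destroy local stability (Proposition
\ref{prop:sharp}).

\subsection{Contents and notations}

Section \ref{sec:alg} puts the iteration in symmetric form and reviews
earlier work. Section \ref{sec:gen} derives \eqref{rip}, \eqref{rate} and a
rank bound from a deterministic condition on the iterates. Section
\ref{sec:conv} verifies this condition in two different ways. Section
\ref{sec:disc} describes what remains open.

We write $\|\cdot\|$ for the spectral or Euclidean norm,
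$\|F\|_{2,\infty}$ for the largest norm of a row of $F$, and $e_i$ for the
standard basis vectors. The positive constants $C,c$ depend only on
$\gamma$ and may change from line to line. We let $\ell$ be the number of
intervals $[2^j,2^{j+1})$ that contain a singular value of $M$, so that
$\ell\le\min\{r,2+\log_2\kappa\}$, and we put $\Lambda=\sqrt{r\ell}$.

Our only probabilistic tool is the matrix Bernstein inequality
\cite[Theorem 1.6]{Tropp}, in the following form. Let $Z_a$ be independent
centered matrices with dimensions at most $3n^2$. If $\|Z_a\|\le L$ and both
$\|\sum\mathbb{E}Z_aZ_a^*\|$ and $\|\sum\mathbb{E}Z_a^*Z_a\|$ are at most
$v$, then $\|\sum Z_a\|\le C(\sqrt{v\log n}+L\log n)$ except with
probability $n^{-20}$.

\section{The Singular Value Thresholding Iteration}\label{sec:alg}

\subsection{Symmetric form}

The dilation of $Z$ is the $n\times n$ matrix
$\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. Dilation
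doubles the rank and the squared Frobenius norm. It turns $\cD_\tau$ into
the matrix function $f(\lambda)=\operatorname{sign}(\lambda)(|\lambda|-\tau)_+$.
Let $\Mh$, $Y_k$ and $X_k=f(Y_k)$ be the dilations of $M$, $Y^k$ and
$X^{k+1}$, and put
\[
E_k=\Mh-X_k,\qquad d_k=\|E_k\|_F,\qquad \eta_k=p\delta_{k+1},\qquad
S_k=\sum_{j<k}\eta_jE_j .
\]
Let $\Pi_k$ be the orthogonal projector onto the range of $X_k$. Let
$P=\diag(UU^*,VV^*)$ and $P^\perp=I-P$. Then $\Mh=P\Mh P$ and
$\|P\|_{2,\infty}^2\le\nu$.

We regard $\Omega$ as a symmetric set of entries in the two off-diagonal
blocks. Let $\xi_{ij}=p^{-1}1_{(i,j)\in\Omega}-1$ on these blocks and
$\xi_{ij}=0$ elsewhere. Let $\cH Z$ be the entrywise product of $\xi$ and
$Z$. For a dilation $Z$ we have $p^{-1}\PO Z=Z+\cH Z$, so \eqref{svt} reads
\begin{equation}\label{iter}
Y_{k+1}=Y_k+\eta_k(E_k+\cH E_k),\qquad Y_k=S_k+\cH S_k .
\end{equation}
Let $H_i=\diag(\xi_{i1},\dots,\xi_{in})$, and let $D_i$ be the projector
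onto the coordinates $j$ with $(i,j)\in\Omega$. Since $p^{-1}D_i-H_i$ is a
coordinate projector, every matrix $F$ with $n$ rows obeys
\begin{equation}\label{DH}
\|D_iF\|^2\le p\big(\|F\|^2+\|F^*H_iF\|\big),\qquad
\|H_iF\|\le p^{-1}\|D_iF\|+\|F\| .
\end{equation}

If $(\lambda,u)$ and $(\lambda',v)$ are eigenpairs of symmetric matrices
$Y$ and $Y'$, then for any function $g$,
\begin{equation}\label{dd}
u^*\big(g(Y)-g(Y')\big)v
=\frac{g(\lambda)-g(\lambda')}{\lambda-\lambda'}\,u^*(Y-Y')v ,
\end{equation}
where the quotient is taken to be $0$ if $\lambda=\lambda'$. Hence a
Lipschitz function keeps its Lipschitz constant in the Frobenius norm, and
\begin{equation}\label{firm}
\|f(Y)-f(Y')\|_F^2\le\ip{f(Y)-f(Y')}{Y-Y'} .
\end{equation}

\subsection{The dual function}

As shown in \cite{CCS}, SVT is a gradient method for a dual problem. We
normalize the dual objective as
\[
\phi(Y)=\tfrac12\|f(Y)\|_F^2-\ip{Y}{\Mh}+\tau\|\Mh\|_*+\tfrac12\|\Mh\|_F^2,
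\qquad \phi_k=\phi(Y_k).
\]
This function is convex, and its gradient $f(Y)-\Mh$ is $1$-Lipschitz.

\begin{lemma}\label{lem:gap}
Let $Y$ be symmetric and $E=\Mh-f(Y)$. If $(m_a,w_a)$ are the $2r$
orthonormal eigenpairs of $\Mh$ with $m_a\ne0$, then
\[
\tfrac12\|E\|_F^2\le\phi(Y)\le\tfrac12\|E\|_F^2
+2\tau\sum_a\min\Big\{|m_a|,\frac{\|Ew_a\|^2}{|m_a|}\Big\}.
\]
\end{lemma}

\begin{proof}
Write $X=f(Y)$ and $Y=X+\tau W$, so that $\|W\|\le1$. Then
\[
\phi(Y)=\tfrac12\|E\|_F^2+\tau\sum_a\big(|m_a|-m_aw_a^*Ww_a\big),
\]
and each summand lies in $[0,2|m_a|]$. Suppose $m_a>0$, and let $Q$ project
onto the nonpositive eigenspace of $X$. Since $I-W\preceq2Q$, the summand is
at most $2m_a\|Qw_a\|^2$. Moreover $QEw_a=(m_aI-X)Qw_a$ has norm at least
$m_a\|Qw_a\|$. The case $m_a<0$ is symmetric.
\end{proof}

\subsection{Relation with other works}

Later analyses of \eqref{svt} mostly treat it as a general dual gradient
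method, with steps limited by the global Lipschitz constant. Huang, Ma and
Goldfarb \cite{HMG} obtain a sublinear rate and an accelerated variant. Lai
and Yin \cite{LY} prove linear convergence for the $\ell_1$ analogue.
Sch\"opfer \cite{Sch} proves linear convergence for the nuclear norm under
a regularity condition, with constants that are not expressed in terms of
the sampling. Zhang, Cai, Cheng and Zhu \cite{ZCCZ} show that the limit is
exactly $M$ for an explicit finite $\tau$. McRae \cite{McRae} bounds the
rank of the solution of the matrix LASSO under a restricted isometry
property, which entry sampling lacks. We know of no earlier proof of
convergence for steps of order $1/p$, or of a bound on the rank of all the
SVT iterates.

The closest results concern singular value projection, a nonconvex method
that is given $r$. Ding and Chen \cite{DC} proved its convergence with step
$1/p$ and a single sample. The best bound listed for it in \cite{CLY} is
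$np\ge C\kappa^4\mu^2r^2\log n$; see \cite{WW}. Cai, Lu and You \cite{CLY}
reach $np\ge C\mu r\log n\log(n\kappa)$ for a Riemannian method whose
initialization uses independent subsamples. For exact nuclear norm
minimization, $np\ge C\mu r\log(\mu r)\log n$ suffices \cite{DC}. Our
results concern SVT and do not lower these last two sample sizes.

We borrow several ideas. Leave-one-out sequences come from
\cite{DC,MWCC,ZB}, and the tangent space estimate \eqref{I1} is Theorem 4.1
of \cite{CR}. Bounding the length of a trajectory through a gradient
inequality is the method of \L ojasiewicz. Deterministic bounds on $\cH$ in
terms of $\|\xi\|$ and row norms appear in \cite{BJ}. Tree-indexed
polynomials in a random matrix, which we use to define a norm in Lemma
\ref{lem:norm}, are familiar from message passing \cite{BLM}.

\section{General Formulation}\label{sec:gen}

\subsection{A condition on the iterates}

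Let $\mathcal{P}_T$ be the orthogonal projector onto
$T=\{PB+B'P: B,B'\in\R^{n\times n}\}$. We say that $I_k(\epsilon)$ holds if
\begin{align}
\|\mathcal{P}_T\cH\mathcal{P}_T\|&\le\epsilon, \label{I1}\\
\|FH_iF'\|&\le\epsilon\quad\text{for all $i$ and all }
F,F'\in\{P,\Pi_0,\dots,\Pi_k\}. \label{I2}
\end{align}
The next lemma shows that this implies \eqref{rip}, however small the error
$E_j$ is.

\begin{lemma}\label{lem:rip}
Assume $I_k(\epsilon)$. If each of $Z,Z'$ has one of the forms $E_j$,
$\Pi_jB\Pi_j$ or $PBP$ with $j\le k$, then
$|\ip{Z}{\cH Z'}|\le C\epsilon\|Z\|_F\|Z'\|_F$.
\end{lemma}

\begin{proof}
Let $F,F'$ be as in \eqref{I2}. Summing over columns gives
\begin{equation}\label{col}
|\ip{FB}{\cH(F'B')}|=\Big|\sum_i(Be_i)^*FH_iF'(B'e_i)\Big|
\le\epsilon\|B\|_F\|B'\|_F .
\end{equation}
By transposition, the same bound holds for $\ip{BF}{\cH(B'F')}$.

Split $Z=PZ+P^\perp ZP+P^\perp ZP^\perp$. In each of the three cases
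$ZP^\perp=\Pi_jZP^\perp$ and $P^\perp Z=P^\perp Z\Pi_j$. Hence the last
piece has a left form and a right form:
\[
P^\perp ZP^\perp=\Pi_j(ZP^\perp)-P(ZP^\perp)
=(P^\perp Z)\Pi_j-(P^\perp Z)P .
\]
Split $Z'$ in the same way. Pairings between the first two pieces of $Z$
and of $Z'$ are bounded by \eqref{I1}. Every other pairing involves a last
piece. It is bounded by \eqref{col} or by its transpose, according to the
form of the other piece.
\end{proof}

\subsection{Consequences}

Let $\bar Y_k$ and $\bar E_k$ be the iterates and errors of \eqref{iter}
when $\xi=0$, with the same $\eta_k$. Then $\bar Y_k=y_k(\Mh)$ for an odd
function $y_k$, where $y_0=0$ and
$y_{k+1}(\sigma)=y_k(\sigma)+\eta_k(\sigma-f(y_k(\sigma)))$. For $\sigma>0$,
this sequence increases until it enters $[\tau,\tau+(2-\gamma)\sigma]$, and
that interval is invariant. Therefore
\begin{equation}\label{pop}
0\le y_k(\sigma)\le\min\{t_k\sigma,\ \tau+(2-\gamma)\sigma\},
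\qquad\sigma\ge0 .
\end{equation}

\begin{proposition}\label{prop:det}
Assume $\tau\ge\sigma_1$ and $I_k(\epsilon)$ with $\epsilon\le c$. Then the
following hold for all $l\le k$.
\begin{enumerate}
\item[(i)] $d_l^2\le2\phi_l\le6\tau\|M\|_*\exp(-\gamma\sigma_rt_l/(12\tau))$.
In particular, \eqref{rate} holds at index $l$.
\item[(ii)] For every $u>0$,
\[
\sum_{j\le k}\eta_jd_j\le C\Lambda\tau,\qquad
\sum_{j=l}^k\eta_jd_j\le C\sqrt{\tau\phi_l/\sigma_r},\qquad
\sum_{j\le k:\ d_j\ge u}\eta_j\le C\sqrt r\,\tau/u .
\]
\item[(iii)] $\|S_l-\bar Y_l\|_F\le C\sqrt\epsilon\,\Lambda\tau$, and
$\rank X^{l+1}\le\#\{a:2\sigma_at_l>\tau\}+C\epsilon r\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $j<k$ and $\Delta=\|E_{j+1}-E_j\|_F$. A convex function with a
$1$-Lipschitz gradient lies above each tangent plane by at least half the
squared difference of the gradients \cite[Theorem 2.1.5]{Nes}. With Lemma
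\ref{lem:rip} and $\epsilon'=C\epsilon\le\gamma/16$, this gives
\begin{align}
\phi_{j+1}-\phi_j
&\le-\eta_j\ip{E_{j+1}}{E_j+\cH E_j}-\tfrac12\Delta^2\notag\\
&\le-\eta_j(1-\epsilon')d_j^2+\eta_j(1+\epsilon')d_j\Delta-\tfrac12\Delta^2
\le-\tfrac\gamma4\eta_jd_j^2 .\label{descent}
\end{align}
The last step maximizes over $\Delta$ and uses $\eta_j\le2-\gamma$. Lemma
\ref{lem:gap} gives $\phi_j\le3(\tau/\sigma_r)d_j^2$, and
$\phi_0\le3\tau\|M\|_*$. This proves (i). It also shows that
$d_j^2\le6r\tau^2$.

(ii) Suppose that the $b$th occupied dyadic interval $[s_b,2s_b)$ contains
$r_b$ singular values, and put $(r_0,s_0)=(r,\tau)$. Lemma \ref{lem:gap}
and $d_j^2\le6r\tau^2$ give
\begin{equation}\label{three}
\phi_j\le C\tau\sum_{b=0}^{\ell}\min\{r_bs_b,\ d_j^2/s_b\},\qquad
\phi_j\le3(\tau/\sigma_r)d_j^2,\qquad
\phi_j\le C\tau\sqrt r\,d_j .
\end{equation}
For $u\in2^{\mathbb Z}$, let $J_u=\{j:l\le j\le k,\ u\le d_j<2u\}$. If
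$J_u$ is nonempty, let $j_u$ be its first element. By \eqref{descent} and
$\eta_kd_k^2\le4\phi_k$,
\[
u^2\sum_{j\in J_u}\eta_j\le\sum_{j\in J_u}\eta_jd_j^2\le C\phi_{j_u} .
\]
Hence $\sum_{j\in J_u}\eta_jd_j\le C\phi_{j_u}/u$. Summing over $u$ with
the first bound of \eqref{three} gives
$C\tau\sum_b\sqrt{r_b}\le C\Lambda\tau$. Summing with
$\phi_{j_u}\le\min\{\phi_l,12(\tau/\sigma_r)u^2\}$ gives the second claim.
The last bound of \eqref{three} gives
$\sum_{j\in J_u}\eta_j\le C\tau\sqrt r/u$, and the third claim follows.

(iii) Part (ii) also applies to the iteration with $\xi=0$. Put
$Z_j=S_j-\bar Y_j=Y_j-\bar Y_j-\cH S_j$, so that
$Z_{j+1}=Z_j-\eta_j(f(Y_j)-f(\bar Y_j))$. By \eqref{firm}, $\eta_j\le2$,
Lemma \ref{lem:rip} and $\bar E_j=P\bar E_jP$,
\[
\|Z_{j+1}\|_F^2-\|Z_j\|_F^2\le2\eta_j\ip{\cH S_j}{\bar E_j-E_j}
\le C\epsilon\Lambda\tau\,\eta_j\big(d_j+\|\bar E_j\|_F\big).
\]
Summing over $j$ bounds $Z_l$. Lemma \ref{lem:rip} also gives
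$\|\Pi_l(\cH S_l)\Pi_l\|_F\le C\epsilon\Lambda\tau$. Thus
\[
\Pi_lY_l\Pi_l=\Pi_l\bar Y_l\Pi_l+R,\qquad
\|R\|_F^2\le C\epsilon r\ell\tau^2 .
\]
The left side has $\rank X_l$ singular values above $\tau$. By \eqref{pop},
the first term on the right has at most $2\#\{a:2\sigma_at_l>\tau\}$
singular values above $\tau/2$. By Weyl's inequality, the first count
exceeds the second by at most $4\|R\|_F^2/\tau^2$.
\end{proof}

\section{Convergence Analysis}\label{sec:conv}

It remains to verify $I_k(\epsilon)$ for all $k$.

\subsection{Convergence with samples linear in the rank}

The matrices $Y_k$ need not have a spectral gap at $\tau$. We therefore
replace the projector $\Pi_k$ by $\psi(Y_k)$, and we define
\[
\psi(\lambda)=\min\{1,\ n^{8|\lambda|/\tau-2}\},\qquad
\beta(Y)=p^{-1/2}\max_i\|D_i\psi(Y)\| .
\]
Note that $\psi(\lambda)=1$ for $|\lambda|\ge\tau/4$, and that
$\psi(\lambda)\le1/n$ for $|\lambda|\le\tau/8$.

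\begin{lemma}\label{lem:psi}
Let $Y,Y'$ be symmetric and supported on $\Omega$.
\begin{enumerate}
\item[(a)] If $\|Y-Y'\|_F\le\rho\tau$ and $\rho\log n\le1/24$, then
$\|\psi(Y)-\psi(Y')\|_F\le24\rho\sqrt p\,\beta(Y)\log n$.
\item[(b)] $\|\psi(Y)e_i\|\le8\sqrt p\,\beta(Y)\|Ye_i\|/\tau+1/n$.
\item[(c)] Suppose that $\beta(Y)^2,\beta(Y')^2\le1+\gamma/2$. Suppose also
that either $0<p\delta\le1-\gamma$, or $0<p\delta\le2-\gamma$ and
$\|Y\|,\|Y'\|\le7\tau/4$. Then
\[
\|Y-Y'-\delta\PO(f(Y)-f(Y'))\|_F\le\|Y-Y'\|_F .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $Z$ is supported on $\Omega$, then summing over columns or rows gives
\begin{equation}\label{frame}
\|\psi(Y)Z\|_F,\ \|Z\psi(Y)\|_F\le\sqrt p\,\beta(Y)\|Z\|_F .
\end{equation}

(a) The divided differences of $\psi$ are at most
$8\tau^{-1}\log n\,(\psi(\lambda)+\psi(\lambda'))$ in absolute value. By
\eqref{dd} and \eqref{frame},
\[
\|\psi(Y)-\psi(Y')\|_F\le8\rho\sqrt p\,(\beta(Y)+\beta(Y'))\log n .
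\]
This gives $\beta(Y')\le\beta(Y)+\frac13(\beta(Y)+\beta(Y'))$. Hence
$\beta(Y')\le2\beta(Y)$, and (a) follows.

(b) Use $\psi(\lambda)^2\le64\lambda^2\psi(\lambda)^2/\tau^2+n^{-2}$ and
$Ye_i=D_iYe_i$.

(c) Let $L(\lambda,\lambda')\in[0,1]$ be the divided difference of $f$. Put
$\vartheta=2$ in the first case and $\vartheta=1$ in the second. On the
spectra of $Y$ and $Y'$,
\[
L(\lambda,\lambda')\le\tfrac\vartheta2\big(\psi(\lambda)^2+\psi(\lambda')^2\big).
\]
Indeed, $L=0$ unless one argument exceeds $\tau$ in absolute value, and
then one value of $\psi$ is $1$. This settles $\vartheta=2$. For
$\vartheta=1$, it remains to consider $|\lambda|=\tau+x\le7\tau/4$ and
$|\lambda'|<\tau/4$, or the reverse. There $L\le x/(x+3\tau/4)\le1/2$.

Let $\mathcal L$ be the positive semidefinite operator that multiplies each
$uv^*$ in \eqref{dd} by $L(\lambda,\lambda')$. By \eqref{frame},
$\ip{Z}{\mathcal LZ}\le\vartheta(1+\gamma/2)p\|Z\|_F^2\le(2/\delta)\|Z\|_F^2$
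for $Z$ supported on $\Omega$. Thus
$0\preceq\delta\PO\mathcal L\PO\preceq2I$. The matrix in (c) is
$(I-\delta\PO\mathcal L\PO)(Y-Y')$, and (c) follows.
\end{proof}

\begin{theorem}\label{thm:A}
Fix $0<\alpha\le1$, steps obeying \eqref{steps}, and
$\tau\ge\max\{4\sigma_1,\alpha\|M\|_F\}$. If
\[
np\ge C\alpha^{-2}\kappa^2\mu r\log^7n ,
\]
then with probability at least $1-n^{-10}$, the bound \eqref{rate} holds
and $\rank X^k\le(1+\alpha)r$ for all $k$. If $p\delta_k\le1-\gamma$ for
all $k$, it is enough to assume $\tau\ge\sigma_1$.
\end{theorem}

\begin{proof}
\emph{Step 1: auxiliary sequences.} Put
\[
t_*=\frac{36\tau\log n}{\gamma\sigma_r},\qquad
\rho=4(t_*+2)\frac{\sigma_1}{\tau}\sqrt{\frac\nu p},\qquad
\epsilon=C\rho\log^{3/2}n .
\]
The hypothesis gives $\epsilon\le c\alpha/\log n$. Since $p\le1$, it also
forces $n$ to be large and $\kappa\le\sqrt n$.

Let $k_*$ be the first index with $t_{k_*}\ge t_*$. For $k\le k_*$, let
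$\pi(k)$ be the first $j$ with
$\lfloor n\sigma_1t_j/\tau\rfloor=\lfloor n\sigma_1t_k/\tau\rfloor$. For
$k>k_*$, let $\pi(k)=k_*$. The map $\pi$ takes at most $n^2$ values.

Let $\Mh^{(i)}$ be $\Mh$ with row and column $i$ set to zero. Let
$Y^{(i)}_k$ be the iterates \eqref{iter} for the data $\Mh^{(i)}$, with the
same $\Omega$ and the same steps. Row and column $i$ of $Y^{(i)}_k$ vanish
for every $k$, so this sequence is independent of row $i$ of $\xi$.

If $Q_e\succeq0$, $\|Q_e\|\le a^2$ and $\|\sum Q_e\|\le3$, then Bernstein's
inequality bounds a sum $\sum\xi_eQ_e$ over distinct independent entries by
\[
\chi(a)=C\big(a\sqrt{\log n/p}+a^2\log n/p\big).
\]
Since $\|\mathcal P_T(e_ie_j^*)\|_F^2\le2\nu$, this gives \eqref{I1}. It
also gives $\|PH_iP\|\le\chi(\sqrt\nu)\le1$. Conditionally on the entries
outside row and column $i$, it gives
\begin{equation}\label{event}
\|F^*H_iF\|\le\chi(\|F\|_{2,\infty})\qquad\text{for }
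F=\big[P,\ \psi(Y^{(i)}_{\pi(j)}),\ \psi(Y^{(i)}_{\pi(l)})\big].
\end{equation}
All these bounds hold for all $i,j,l$ with probability at least
$1-n^{-10}$. On this event we prove by induction that, for every $i$,
\begin{equation}\label{ind}
\|Y_k-Y_k^{(i)}\|_F\le2t_k\sigma_1\sqrt{\nu/p}\quad(k\le k_*),\qquad
\|Y_k-Y_{\pi(k)}\|_F\le\rho\tau/2\quad(k\ge0).
\end{equation}
Both bounds are trivial for $k=0$. Assume them up to index $k$.

\emph{Step 2: the condition $I_k(\epsilon)$.} For $j\le k$, \eqref{ind}
gives $\|Y_j-Y^{(i)}_{\pi(j)}\|_F\le\rho\tau$. In particular,
$\|Y_je_i\|\le\rho\tau$ for every $i$. Let
$\bar\beta=\max\{1,\beta(Y_0),\dots,\beta(Y_k)\}$. Since
$1/n\le\sqrt\nu\le\rho\sqrt p$, parts (a) and (b) of Lemma \ref{lem:psi}
show that the matrix in \eqref{event} obeys
$\|F\|_{2,\infty}\le C\rho\sqrt p\,\bar\beta\log n$ when $j,l\le k$. Hence
$\|F^*H_iF\|\le C\rho\bar\beta^2\log^{3/2}n$.

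Now replace $\psi(Y^{(i)}_{\pi(j)})$ by $\psi(Y_j)$, and likewise for $l$.
Each replacement changes a factor by at most
$C\rho\sqrt p\,\bar\beta\log n$. By \eqref{DH}, the product of $H_i$ with
the other factor has norm at most $C\bar\beta/\sqrt p$. Therefore
\[
\|F'H_iF''\|\le C\rho\bar\beta^2\log^{3/2}n\qquad\text{for }
F',F''\in\{P,\psi(Y_0),\dots,\psi(Y_k)\}.
\]
With \eqref{DH}, this yields
$\bar\beta^2\le1+C\rho\bar\beta^2\log^{3/2}n$, and so
$\bar\beta^2\le1+\epsilon$. Since $\Pi_j=\psi(Y_j)\Pi_j$, we obtain
$I_k(\epsilon)$. By Lemma \ref{lem:psi}(a), we also have
$\beta(Y)^2\le1+\gamma/2$ for every symmetric $Y$ supported on $\Omega$
within distance $\rho\tau$ of one of $Y_0,\dots,Y_k$.

\emph{Step 3: the size of the iterates.} We claim that for $j\le k$,
\begin{equation}\label{size}
\|Y_j\|\le13\tau/8,\qquad\|\PO E_j\|_F\le\|\PO\Mh\|_F .
\end{equation}
When all $\eta_j\le1-\gamma$, the first bound is neither claimed nor needed.
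Suppose that \eqref{size} holds for some $j<k$. Lemma \ref{lem:rip} then
gives $d_j\le C\|M\|_F$. If $\|Y_{j+1}\|>\tau$, let $v$ be a unit
eigenvector with eigenvalue $\|Y_{j+1}\|$. It lies in the range of
$\Pi_{j+1}$, so $|v^*(\cH E_j)v|\le C\epsilon\|M\|_F\le\tau/16$. Hence
\[
\|Y_{j+1}\|\le\|Y_j-\eta_jX_j\|+\eta_j\Big(\sigma_1+\frac{\tau}{16}\Big)
\le\tau+(1-\eta_j)_+\frac{5\tau}{8}+\eta_j\frac{5\tau}{16}
\le\frac{13\tau}{8}.
\]
Lemma \ref{lem:psi}(c), applied to $Y_{j+1}$ and $Y_j$ with
$\delta=\delta_{j+1}$, now gives $\|\PO E_{j+1}\|_F\le\|\PO E_j\|_F$. This
proves the claim.

\emph{Step 4: closing the induction.} If $k<k_*$, Steps 2 and 3 show that
Lemma \ref{lem:psi}(c) applies to $Y_k$ and $Y_k^{(i)}$. Thus
\[
\|Y_{k+1}-Y^{(i)}_{k+1}\|_F\le\|Y_k-Y^{(i)}_k\|_F
+\eta_kp^{-1}\|\PO(\Mh-\Mh^{(i)})\|_F .
\]
The last norm is at most
$\sqrt2\,\|D_iP\|\,\|\Mh e_i\|\le2\sigma_1\sqrt{p\nu}$. This gives the
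first bound in \eqref{ind} at index $k+1$.

For the second bound, Lemma \ref{lem:rip} gives
$\|Y_{j+1}-Y_j\|_F\le2\eta_jd_j/\sqrt p$ for $j\le k$. If $k+1\le k_*$, use
$d_j\le C\sqrt r\,\sigma_1$ and $t_{k+1}-t_{\pi(k+1)}\le\tau/(n\sigma_1)$.
If $k+1>k_*$, use Proposition \ref{prop:det}(ii) with $l=k_*$, where
$\phi_{k_*}\le3\tau r\sigma_1n^{-3}$. In both cases,
\[
\|Y_{k+1}-Y_{\pi(k+1)}\|_F\le C\tau n^{-1}\sqrt{r/p}\le\rho\tau/2 .
\]
The induction is complete, so $I_k(\epsilon)$ holds for all $k$. Since
$C\epsilon\ell\le\alpha$, Proposition \ref{prop:det} finishes the proof.
\end{proof}

The choice $\alpha=r^{-1/2}$ covers every $\tau\ge4\sigma_1$. It includes
the parameters $\tau\approx5\sigma_1$ and $\delta_k=1.2/p$ of \cite{CCS}.

\subsection{Convergence for an arbitrary condition number}

The factor $\kappa^2$ arose because the sequences in \eqref{ind} drift
apart for a time of order $\tau/\sigma_r$. To remove it, we construct a
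norm that does not depend on the algorithm, and then argue
deterministically. For matrices $F,F'$ with $n$ rows, let $F\odot F'$ be
the matrix whose $i$th row is the tensor product of their $i$th rows.

\begin{lemma}\label{lem:norm}
Let $np\ge\log n$ and $\Theta=C\sqrt{n\log n/p}$. With probability at least
$1-n^{-10}$, we have $\|\xi\|\le\Theta$ and there are norms
$\|\cdot\|_\diamond$ on the spaces $\R^{n\times q}$, $q\ge1$, such that for
all $F,F',K$,
\begin{gather*}
\|F\|_{2,\infty}\le\|F\|_\diamond,\qquad
\|FK\|_\diamond\le\|F\|_\diamond\|K\|,\qquad
\|P\|_\diamond\le4\sqrt\nu,\\
\|F\odot F'\|_\diamond\le2\|F\|_\diamond\|F'\|_\diamond,\qquad
\|\xi F\|_\diamond\le2\Theta\|F\|_\diamond .
\end{gather*}
\end{lemma}

\begin{proof}
Define \emph{words} $w$ and their values $F_w$ recursively. The symbol $P$
is a word with value $P/(2\sqrt\nu)$. If $w,w'$ are words, then $\xi w$ is
a word with value $\xi F_w/\Theta$, and $w\odot w'$ is a word with value
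$F_w\odot F_{w'}$. The size $s(w)$ is the number of symbols. Call $w$
\emph{short} if $s(w)\le\lceil\log_2n\rceil$. There are at most $9n^2$
short words.

Let $\xi^{(i)}$ be $\xi$ with row and column $i$ set to zero, and let
$F_w^{(i)}$ be the value of $w$ computed with $\xi^{(i)}$. This matrix is
independent of row $i$ of $\xi$, and its rows span a space of dimension at
most $n$. By Bernstein's inequality, with the stated probability,
\[
\|\xi\|\le\Theta/8,\qquad
\|e_i^*\xi F_w^{(i)}\|\le(\Theta/4)\|F_w^{(i)}\|_{2,\infty}
\]
for all $i$ and all short $w$. We claim that, for all such $i$ and $w$,
\[
\|F_w\|_{2,\infty}\le\tfrac12,\qquad
\|F_w^{(i)}\|_{2,\infty}\le\tfrac12,\qquad
\|F_w-F^{(i)}_w\|_F\le\tfrac12 .
\]
This is clear for $P$. It passes to products because
$\|F\odot F'\|_F\le\|F\|_{2,\infty}\|F'\|_F$, and likewise with the factors
exchanged. For the word $\xi w$, write
\[
\xi F_w-\xi^{(i)}F_w^{(i)}=\xi(F_w-F_w^{(i)})
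+\xi e_ie_i^*F_w^{(i)}+e_ie_i^*\xi F_w^{(i)} .
\]
The Frobenius norm of the right side is at most
$\Theta(\frac1{16}+\frac1{16}+\frac18)=\Theta/4$. Row $i$ of
$F^{(i)}_{\xi w}$ is zero, so row $i$ of $F_{\xi w}$ has norm at most
$1/4$. This holds for every $i$. Hence the rows of each $F^{(i)}_{\xi w}$
have norm at most $1/2$, and the claim follows.

Call $A$ an \emph{atom} if $\|A\|_F\le1$, or if $A=2^{-s(w)}F_w$ for a
short word $w$. Define
\[
\|F\|_\diamond=\inf\Big\{\sum_a\|K_a\|:\ F=\sum_aA_aK_a
\text{ (a finite sum), with atoms }A_a\Big\}.
\]
The rows of an atom have norm at most $1$, so the first three properties
hold. Since $(AK)\odot(A'K')=(A\odot A')(K\otimes K')$, it remains to show
that $\frac12A\odot A'$ and $\xi A/(2\Theta)$ are atoms whenever $A,A'$
are. This is immediate if a factor has Frobenius norm at most $1$.
Otherwise the result is $2^{-s(w)}F_w$ for a word $w$ with
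$\|F_w\|_F\le\sqrt n$. Either $w$ is short, or the result has Frobenius
norm at most $1$.
\end{proof}

On this event, put
\[
\N{F}=\nu^{-1/2}\|F\|_\diamond+\|F\|,\qquad
\theta=\nu\Theta=C\mu r\sqrt{\frac{\log n}{np}} .
\]
Then $\N{FK}\le\N F\|K\|$, $\N{PF}\le5\|F\|$ and $\N{P^\perp F}\le6\N F$.

\begin{lemma}\label{lem:H}
For all matrices of compatible sizes,
\begin{align}
\|\cH(FKF'^*)\|&\le\theta\N F\N{F'}\|K\|,\label{H0}\\
\N{\cH(FKF'^*)F''}&\le9\theta\N F\N{F'}\N{F''}\|K\|_F,\label{H1}\\
\|F^*H_iF'\|&\le4\theta\N F\N{F'},\label{H2}\\
|\ip{FB}{\cH(B'F'^*)}|&\le\theta\N F\N{F'}\|B\|_F\|B'\|_F .\label{H3}
\end{align}
\end{lemma}

\begin{proof}
The identity $u^*\cH(FKF'^*)v=\ip{\diag(u)FK}{\xi\diag(v)F'}$ gives
\eqref{H0}. Next,
\[
\cH(FKF'^*)F''=\big(F\odot\xi(F'\odot F'')\big)
\big(\operatorname{vec}(K)\otimes I\big),
\]
and the last factor has norm $\|K\|_F$. Together with \eqref{H0}, this
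gives \eqref{H1}. The entries of $F^*H_iF'$ form row $i$ of
$\xi(F\odot F')$, which gives \eqref{H2}. Finally,
$\ip{FB}{\cH(B'F'^*)}=\ip{F\odot B'}{\xi(B^*\odot F')}$ gives \eqref{H3}.
\end{proof}

\begin{theorem}\label{thm:B}
There is an event of probability at least $1-n^{-10}$, defined in terms of
$\Omega$, $U$ and $V$ only, on which the following holds. If
\[
np\ge C\mu^2r^4\ell^4\log n ,
\]
then for every $\tau\ge\sigma_1$, all steps obeying \eqref{steps} and all
$k\ge0$, the bound \eqref{rate} holds and
\[
\rank X^{k+1}\le\#\{a:2\sigma_at_k>\tau\}\le r .
\]
In particular, $np\ge C\mu^2r^8\log n$ suffices for every condition number.
\end{theorem}

\begin{proof}
We work on the event of Lemma \ref{lem:norm}. The hypothesis says that
$\theta\Lambda^2\ell\le c$. We prove by induction that
\begin{equation}\label{indB}
\N{\Pi_k}\le6,\qquad
b_k:=\tau^{-1}\sum_{j\le k}\eta_j\N{P^\perp X_j}\le1 .
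\end{equation}
The first bound, for all indices up to $k$, implies $I_k(C\theta)$. Indeed,
\eqref{I2} follows from \eqref{H2}, and \eqref{I1} follows from \eqref{col}
and \eqref{H3}. Since $C\theta r\ell<1$, Proposition \ref{prop:det} then
gives the theorem. The case $k=0$ of \eqref{indB} is trivial. Assume it up
to index $k-1$.

\emph{Step 1: the sampling error.} For $j<k$, we have $\rank X_j\le2r$ and
\[
E_j=PE_jP-(P^\perp X_j)P-\Pi_j(P^\perp X_j)^* .
\]
Apply Lemma \ref{lem:H} to the three terms, with $K=E_j$, $P$ and $\Pi_j$
respectively. With $h_j=C\theta(d_j+\sqrt r\N{P^\perp X_j})$, we get
\begin{equation}\label{hj}
\|\cH E_j\|\le h_j,\qquad\N{(\cH E_j)F}\le h_j\N F,\qquad
\sum_{j<k}\eta_jh_j\le C\theta\Lambda\tau .
\end{equation}

\emph{Step 2: a linear recursion.} Let $g(x)=|x|/(|x|+\tau)$ and
$G_j=g(X_j)$. Then $X_j=Y_jG_j$ and $0\preceq G_j\preceq I$. The inverse of
$Y_j$ on the range of $\Pi_j$ has norm at most $1/\tau$. Consequently,
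\[
\N{P^\perp G_j}\le\tau^{-1}\N{P^\perp X_j},\qquad
\N{P^\perp\Pi_j}\le\tau^{-1}\N{P^\perp Y_j\Pi_j}.
\]
Define the contractions
$\Phi_{j,l}=(I-\eta_jG_j)\cdots(I-\eta_{l-1}G_{l-1})$, with $\Phi_{l,l}=I$.
Since $P^\perp\Mh=0$, \eqref{iter} gives
$P^\perp Y_{j+1}=P^\perp Y_j(I-\eta_jG_j)+\eta_jP^\perp\cH E_j$. Hence, for
$l\le k$,
\begin{equation}\label{R1}
\N{P^\perp Y_lF}\le6\sum_{j<l}\eta_jh_j\N{\Phi_{j+1,l}F}.
\end{equation}
The identity $\Phi_{j,l}=I-\sum_{m=j}^{l-1}\eta_mG_m\Phi_{m+1,l}$ gives
\begin{equation}\label{R2}
\N{\Phi_{j,l}F}\le5\|\Phi_{j,l}F\|+\N{P^\perp F}
+\tau^{-1}\sum_{m=j}^{l-1}\eta_m\N{P^\perp X_m}\,\|\Phi_{m+1,l}F\| .
\end{equation}
Take $l=k$ and $F=\Pi_k$, and put $z=\N{P^\perp\Pi_k}$. Then \eqref{hj},
\eqref{R1} and \eqref{R2} give $z\le C\theta\Lambda(5+z+b_{k-1})$. Hence
$z\le1$ and $\N{\Pi_k}\le6$. In particular, $I_k(C\theta)$ holds.

\emph{Step 3: the variation of $\Phi$.} We claim that
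\[
\Gamma:=\max_{j\le k}\sum_{l=j}^k\eta_l\|\Phi_{j,l}G_l\|\le C\Lambda\ell .
\]
Let $\bar G=g(\Mh)$, and define $\bar\Phi_{j,l}$ by putting $\bar G$ in
place of every $G_m$. Since $g$ is $\tau^{-1}$-Lipschitz, Proposition
\ref{prop:det}(ii) gives $\sum_{l\le k}\eta_l\|G_l-\bar G\|\le C\Lambda$.

The eigenvalues of $\bar G$ lie in $[0,1/2]$, and the nonzero ones fall
into $\ell$ intervals of the form $[s,2s]$ with $s\le1/2$. Thus
$\|\bar\Phi_{j,l}\bar G\|\le\sum_s2s\prod_{m=j}^{l-1}(1-\eta_ms)$. By
telescoping, $\sum_{l\ge j}\eta_l\|\bar\Phi_{j,l}\bar G\|\le2\ell$. Now use
\[
\Phi_{j,l}G_l=\Phi_{j,l}(G_l-\bar G)+\bar\Phi_{j,l}\bar G
-\sum_{m=j}^{l-1}\eta_m\Phi_{j,m}(G_m-\bar G)\bar\Phi_{m+1,l}\bar G .
\]
Multiplying by $\eta_l$ and summing the norms gives
$\Gamma\le C\Lambda+2\ell+C\Lambda\ell$, as claimed.

\emph{Step 4: closing the induction.} Take $F=G_l$ in \eqref{R2} and
exchange the sums over $l$ and $m$. This gives
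\[
\sum_{l=j}^k\eta_l\N{\Phi_{j,l}G_l}\le5\Gamma+b_k+b_{k-1}\Gamma .
\]
Since $X_l=Y_lG_l$, \eqref{R1} and \eqref{hj} now yield
$b_k\le C\theta\Lambda(6\Gamma+b_k)$. Because $\theta\Lambda^2\ell\le c$,
we conclude that $b_k\le1$.
\end{proof}

\subsection{Monotonicity of the rank}

\begin{theorem}\label{thm:mono}
Suppose that $np\ge C\mu^2r^8\log n$. On the event of Theorem \ref{thm:B},
for every $\tau\ge\sigma_1$ and every constant step
$0<\delta\le(2-\gamma)/p$, the rank of $X^k$ is nondecreasing in $k$.
\end{theorem}

\begin{proof}
Put $\eta=p\delta$. We now have $\theta\le cr^{-3}$ and $\Lambda\le r$.
Proposition \ref{prop:det}(iii) and \eqref{hj} give
\[
\|Y_k-\bar Y_k\|\le\zeta\tau,\qquad\zeta=Cr\sqrt\theta\le c/\sqrt r .
\]
In particular, $\|Y_k\|\le3\tau$ by \eqref{pop}.

We first bound the error. The matrix $Z=X_{k+1}-X_k$ equals
$\Pi_{k+1}Z+(I-\Pi_{k+1})Z\Pi_k$. By \eqref{col}, \eqref{H3} and
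\eqref{firm},
\[
\|\PO Z\|_F^2\le(1+C\theta)p\|Z\|_F^2
\le(1+C\theta)\eta\ip{Z}{\PO E_k}\le2\ip{Z}{\PO E_k}.
\]
Hence $\|\PO E_k\|_F$ is nonincreasing, and Lemma \ref{lem:rip} gives
$d_j\ge d_k/2$ for $j\le k$. The last bound of Proposition
\ref{prop:det}(ii) then yields $d_k\le C\sqrt r\,\tau/t_{k+1}$.

Let $\mathcal V_k$ be spanned by the eigenvectors of $Y_k$ with eigenvalues
above $\tau$. Its dimension is $\rank X^{k+1}$. By the minimax principle,
it suffices to show that $v^*Y_{k+1}v>\tau$ for every unit
$v\in\mathcal V_k$. We may assume $k\ge1$.

Let $Q$ be the spectral projector of $\bar Y_k$ for $(-\infty,\tau/2]$. The
spectral sets defining $Q$ and $\mathcal V_k$ are separated by $\tau/2$, so
the Davis--Kahan theorem \cite[Theorem VII.3.1]{Bha} gives
$\|Qv\|\le2\zeta$. Write $\Mh=\Mh_+-\Mh_-$ for the positive and negative
parts. By \eqref{pop}, $\Mh_+\succeq\frac{\tau}{2t_k}(I-Q)$ and
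$Q\Mh_-=\Mh_-$. Since $(X_k)_-v=0$,
\[
v^*\Mh_-v=(Qv)^*\big(\Mh_--(X_k)_-\big)v\le2\zeta d_k .
\]
It follows that
\[
m:=v^*\Mh v\ge(1-4\zeta^2)\frac{\tau}{2t_k}-C\zeta\sqrt r\,\frac{\tau}{t_k}
\ge\frac{\tau}{4t_k}.
\]
For $j\in\{k-1,k\}$, Lemma \ref{lem:rip} gives
$|v^*(\cH E_j)v|\le C\theta\sqrt r\,\tau/t_k\le\gamma m/8$. Therefore
\[
v^*Y_{k+1}v-\tau\ge(1-\eta)\,v^*X_kv+\eta(1-\gamma/8)m .
\]
This is positive if $\eta\le1$. If $\eta>1$, then
$\|Y_{k-1}-\eta X_{k-1}\|\le\tau$, because $\|Y_{k-1}\|\le3\tau$. One step
of \eqref{iter} then gives $v^*X_kv=v^*Y_kv-\tau\le\eta(1+\gamma/8)m$.
Hence
\[
v^*Y_{k+1}v-\tau\ge\eta m\big[(1-\gamma/8)-(1-\gamma)(1+\gamma/8)\big]>0 .
\qedhere
\]
\end{proof}

\subsection{Step sizes above $2/p$}

We return to $n_1\times n_2$ matrices. Let $A=u_1v_1^*$ be formed from the
leading singular vectors of $M$, and put $Z=\PO A$ and $\lambda=\|Z\|_F^2$.
In the setting of either convergence theorem, \eqref{I1} gives
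$\lambda\ge(1-\gamma/6)p$.

\begin{proposition}\label{prop:sharp}
Suppose that $\lambda\ge(1-\gamma/6)p$ and $\delta\ge(2+\gamma)/p$. Let
$\mathcal T(Y)=Y+\delta\PO(M-\cD_\tau(Y))$, and let $Y^\star$ be any matrix
with $\cD_\tau(Y^\star)=M$. Then, as $s\downarrow0$,
\[
\ip{\mathcal T(Y^\star+sZ)-Y^\star}{Z}\le-(1+\gamma/2)\,s\|Z\|_F^2+O(s^2).
\]
\end{proposition}

\begin{proof}
Let $B=\cD_\tau(Y^\star+sZ)-M$, so that $B=O(s)$. The matrix $Y^\star-M$ is
a subgradient of $\tau\|\cdot\|_*$ at both points $M\pm\sigma_1A$, and
$Y^\star+sZ-M-B$ is one at $M+B$. Monotonicity of the subdifferential gives
$\ip{sZ-B}{B\mp\sigma_1A}\ge0$. Hence $\ip{B}{A}=s\lambda+O(s^2)$ and
\[
\ip{B}{Z}\ge\|B\|_F^2/s\ge s\lambda^2-O(s^2).
\]
The quantity to be bounded is $s\lambda-\delta\ip BZ$, and
$\delta\lambda\ge2+\gamma/2$.
\end{proof}

Thus, at every dual solution, one step reverses and amplifies an error in
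the direction $Z$. Where $\mathcal T$ is differentiable, its Jacobian has
an eigenvalue below $-1$. This is a local statement; it does not assert
that the particular trajectory from $Y^0=0$ diverges.

\section{Discussion}\label{sec:disc}

We have shown that SVT converges linearly with steps of order $1/p$, and
that its iterates have low and nondecreasing rank. The statement one would
most like is that all of this holds for every $\tau\ge C\sigma_1$ as soon
as $np\ge C\mu r\,\mathrm{polylog}\,n$. We have not proved it. Theorem
\ref{thm:A} has this dependence on $\mu r$, but it pays a factor $\kappa^2$
and bounds the rank by $2r$; for steps of size $1/p$ or more, it also needs
$\tau\ge\|M\|_F$. Theorems \ref{thm:B} and \ref{thm:mono} have none of
these restrictions, but they pay a higher power of $\mu r$.

Several of these losses have a common source. We control $\cH E_k$ through
the Frobenius norm of $E_k$, and Proposition \ref{prop:det} measures the
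length of the trajectory in that norm. A common strengthening of the two
theorems seems to require spectral norm versions of both estimates.

Finally, our constants are not explicit, and the results do not reach the
sample sizes of three to six times the number of degrees of freedom used in
\cite{CCS}. It would also be useful to extend them to noisy entries, and to
the inexact singular value decompositions studied in \cite{BBPP}.

\end{document}
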